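\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\concat}{\mathbin{\circ}}
\DeclareMathOperator{\lcm}{lcm}

\title{A Short Construction of Permutation-Fair Dice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many faces do \(n\) dice need if one roll of each is to put the players
in a uniformly random order, with no ties?  Gaven\v{c}iak, Haeupler, and
Rozho\v{n} proved that \(2^{O(n\log n)}\) faces suffice, using estimates for
Hahn polynomials.

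We give a short proof that needs only Lagrange interpolation at the squares
\(0,1,4,9,\ldots\).  It also yields smaller dice, with
\((2n)!\,\lcm(1,\ldots,n)\) faces each.
\end{abstract}

\section{Introduction}

Consider \(n\) dice whose faces carry pairwise different numbers.  Rolling
them independently and sorting the results puts the dice in a random order.
The dice are \emph{permutation-fair} if each of the \(n!\) orders has
probability \(1/n!\).

The main theorem of Gaven\v{c}iak, Haeupler, and
Rozho\v{n}~\cite[Theorem~3.6]{ghr} provides such dice with
\(2^{O(n\log n)}\) faces each.  Its proof adds the dice one at a time, and
each addition calls for a quadrature rule on a short grid of integers, with
positive weights and small denominators.  That rule is the difficult part.
It is obtained in~\cite{ghr} from the orthogonality relations and the norm
formula for Hahn polynomials, together with two quoted theorems: a pointwise
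bound of Zaremba~\cite{zaremba} and an integral estimate of
Wilson~\cite{wilson-hahn}.  We replace all of these by one elementary
computation.

\subsection{Our results}

\paragraph{A three-die example.}
The method is already visible in degree two.  For every polynomial \(p\) of
degree at most two, interpolation at the squares \(0,1,4\) gives
\[
  \int_0^1p(t)\,dt=\frac{33\,p(0)+40\,p(1)-p(4)}{72}.
\]
Apply a translate of this formula to each of the four unit intervals in
\([0,4]\), and its mirror image to each of the four in \([4,8]\).  The
resulting weights, multiplied by \(72\), are
\[
  \begin{array}{l|rrrrrrrrr}
  \text{node}        & 0& 1& 2& 3& 4& 5& 6& 7& 8\\ \hline
  \text{from }[0,4]  &33&73&73&73&39&-1&-1&-1& 0\\
  \text{from }[4,8]  & 0&-1&-1&-1&39&73&73&73&33\\ \hline
  \text{total}       &33&72&72&72&78&72&72&72&33
  \end{array}
\]
Each negative entry is absorbed by a much larger positive one.

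Now describe dice by listing the owners of their faces, from the lowest face
to the highest, with exponents denoting repetition.  The string
\(s=1^{12}2^{24}1^{12}\) describes two fair \(24\)-sided dice.  Divide the
totals above by three and use them as run lengths of a third letter:
\[
  3^{11}\,s\,3^{24}\,s\,3^{24}\,s\,3^{24}\,s\,3^{26}\,
  s\,3^{24}\,s\,3^{24}\,s\,3^{24}\,s\,3^{11}.
\]
This string describes three permutation-fair dice with \(192\) faces each.

\paragraph{The square-node construction.}
The same recipe works in every degree.  When we interpolate at
\(0,1,4,\ldots,r^2\) and integrate over \([0,1]\), the node \(1\) gets weight
at least \(1/2\), while the weights of all later nodes add up to less than
\(1/4\) in absolute value.  This is enough for the absorption above.

\begin{theorem}[Square-node construction
  (informal version of Theorem~\ref{thm:main})]
Permutation-fair sets of \(n\) dice with
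\((2n)!\,\lcm(1,\ldots,n)=2^{O(n\log n)}\) faces per die exist for all \(n\).
\end{theorem}

Every multiple of this number works too.  The face count of~\cite{ghr} is
such a multiple, so their theorem follows in its exact form
(Corollary~\ref{cor:ghr}).  Their count is \(n^{(6+o(1))n}\) and ours is
\(n^{(2+o(1))n}\).  The gap to the lower bound \(2^{\Omega(n)}\)
of~\cite{ghr} remains.

\paragraph{Roadmap.}
Section~\ref{sec:strings} fixes notation, and Section~\ref{sec:construction}
contains the whole proof.  The proof quotes no result from the literature.

\subsection{Related work}

Ford, Grime, Harshbarger, and Pollock~\cite{ford} study the problem for few
players and give an inductive construction.  Inserting a new die between
copies of a fair set is an older idea, which~\cite{ghr} traces to Paul
Vanetti.  Babson et al.~\cite{babson} use quadrature to obtain a uniformly
random order from independent variables whose atoms may have arbitrary real
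weights; see Turvey~\cite{turvey} for more on that model.

The closest work is~\cite{ghr}, and we keep its outline.  In particular,
Lemma~\ref{lem:insertion} is a form of its Lemma~3.1, with the same scaling
to keep the dice equal in size.  We prove it by a comparison with continuous
variables, a device that~\cite{ghr} uses for its Theorem~4.3.  That paper also
credits Austin Conner with a first version of the construction, based on
polynomial interpolation, but does not present that version.  Our
contribution is the quadrature rule of Sections~\ref{sec:squares}
and~\ref{sec:positive}.

Positive rules of degree \(r\) on \(O(r^2)\) equally spaced points go back to
Wilson~\cite{wilson-ls,wilson-equidistant}; see also
Huybrechs~\cite{huybrechs}.  Summing a one-interval rule along a grid is
classical as well.  With consecutive nodes it leads to formulas of Gregory's
type, which have negative weights in high degree.  Fornberg and
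Reeger~\cite{fornberg-reeger} give variants with nonnegative weights, tested
through order \(20\).

The usefulness of square nodes is known in complexity theory.
\v{S}palek~\cite{spalek}, extending ideas of Buhrman and Szegedy, uses them
to build a dual polynomial for the OR function.  The product
evaluation~\eqref{eq:product} and the resulting \(1/j^2\) decay have direct
counterparts in his Lemmas~4 and~5.  We have not seen square nodes used to
produce positive quadrature rules or fair dice.

\section{Permutation-fair strings}\label{sec:strings}

Let \(s\) be a string over \([n]=\{1,\ldots,n\}\) that contains every letter.
It describes \(n\) dice: the faces of die \(a\) are the positions at which
\(a\) occurs.  A roll selects one occurrence of each letter, uniformly and
independently, and lists the selected letters from left to right.  We call
\(s\) \emph{\(n\)-fair} if this list is a uniformly random permutation.

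A \emph{pattern} is a sequence of distinct letters.  Following~\cite{ghr},
we call \(s\) \emph{\((\leq n,n)\)-fair} if any two patterns of the same
length occur equally often as subsequences of \(s\).

\begin{lemma}[Subsets of fair dice]\label{lem:subsets}
If \(s\) is \(n\)-fair, then every subset of its dice appears in uniformly
random order.  If in addition all letters have the same multiplicity \(F\),
then \(s\) is \((\leq n,n)\)-fair.
\end{lemma}

\begin{proof}
A uniformly random order induces a uniformly random order on each subset.
Thus a pattern of length \(k\) arises from exactly \(F^k/k!\) of the \(F^k\)
ways to select an occurrence of each of its letters.
\end{proof}

\section{The construction: quadrature from square nodes}
\label{sec:construction}

We say that numbers \(W_0,\ldots,W_N\) form a \emph{rule of degree \(r\)} if
\begin{equation}\label{eq:rule}
  \sum_{i=0}^NW_i\,p(i)=\int_0^Np(x)\,dx
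  \qquad\text{for all polynomials \(p\) with }\deg p\leq r.
\end{equation}

\subsection{A positive rule adds one die}

\begin{lemma}[Insertion; cf.\ \cite{ghr}]\label{lem:insertion}
Let \(r,N\geq1\), and let \(s\) be an \(r\)-fair string in which each letter
occurs \(F\) times.  Let \(W_0,\ldots,W_N\) be a rule of degree \(r\) such
that all the numbers \(k_i=FW_i\) are positive integers.  Write \(z\) for the
new letter \(r+1\).  Then
\[
  T=z^{k_0}\concat s\concat z^{k_1}\concat s\concat\cdots
    \concat s\concat z^{k_N}
\]
is \((r+1)\)-fair, and each of its letters occurs \(NF\) times.
\end{lemma}

\begin{proof}
Taking \(p=1\) in~\eqref{eq:rule} gives \(\sum_ik_i=NF\), which settles the
multiplicities.

Let \(X_1,\ldots,X_r,Y\) be independent, with each \(X_a\) uniform on
\([0,N]\) and \(\Pr[Y=i]=W_i/N\).  We claim that the order of these variables
has the same distribution as the order of the dice of \(T\).  Identify the
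\(b\)-th copy of \(s\) with the interval \((b-1,b)\), and the run \(z^{k_i}\)
with the point \(i\).  Die \(a\leq r\) lands in a uniformly random interval,
as does \(X_a\), and the new die lands on the point \(i\) with probability
\(W_i/N\), as does \(Y\).  Condition on these choices.  They determine the
order except within each interval.  The dice in one interval are in uniformly
random order by Lemma~\ref{lem:subsets}, and different intervals are
independent because they hold different dice.  The same is true of the
\(X_a\), which proves the claim.

Fix an order in which \(Y\) comes after exactly \(j\) of the \(X_a\).  Given
\(Y=y\), this order has probability
\[
  p(y)=\frac{(y/N)^j}{j!}\cdot\frac{(1-y/N)^{r-j}}{(r-j)!},
\]
a polynomial of degree \(r\) in \(y\).  By~\eqref{eq:rule}, the expectation
of \(p(Y)\) does not change if \(Y\) is made uniform on \([0,N]\).  After
this change the \(r+1\) variables are independent and uniform, so by symmetry
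the order has probability \(1/(r+1)!\).
\end{proof}

\subsection{Interpolation at the squares}\label{sec:squares}

We first integrate over a single unit interval, allowing negative weights and
nodes outside the interval.  For \(r\geq1\), put
\[
  M_r=(2r)!\,\lcm(1,\ldots,r+1).
\]

\begin{lemma}[Square nodes]\label{lem:squares}
For every \(r\geq1\), there are \(c_0,\ldots,c_r\in M_r^{-1}\mathbb Z\) such
that
\begin{equation}\label{eq:unit}
  \int_0^1p(t)\,dt=\sum_{j=0}^rc_j\,p(j^2)
  \qquad\text{whenever }\deg p\leq r,
\end{equation}
and
\begin{equation}\label{eq:dominance}
  c_0>0,\qquad c_1\geq\frac12,\qquad\sum_{j=2}^r|c_j|<\frac14.
\end{equation}
\end{lemma}

\begin{proof}
All products below run over indices \(i\in\{0,\ldots,r\}\).  Define
\[
  \ell_j(t)=\prod_{i\neq j}\frac{t-i^2}{j^2-i^2},
  \qquad
  c_j=\int_0^1\ell_j(t)\,dt.
\]
Integrating Lagrange's formula \(p(t)=\sum_jp(j^2)\ell_j(t)\)
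gives~\eqref{eq:unit}.

Let \(D_j=\prod_{i\neq j}|j^2-i^2|\).  Then \(D_0=r!^2\), and for \(j\geq1\),
\begin{equation}\label{eq:product}
  D_j=\prod_{i\neq j}|j-i|\;\prod_{i\neq j}(j+i)
     =j!\,(r-j)!\cdot\frac{(r+j)!}{2\cdot j!}
     =\frac{(r-j)!\,(r+j)!}{2}.
\end{equation}
This identity controls both the denominators and the sizes of the \(c_j\).

First, every \(D_j\) divides \((r-j)!\,(r+j)!\), which divides \((2r)!\).
Hence \((2r)!\,\ell_j\) has integer coefficients.  Since
\(\int_0^1t^k\,dt=1/(k+1)\), the number \(M_rc_j\) is an integer.

Second, \(D_j\geq r!^2/2\), because \(\binom{2r}{r+j}\leq\binom{2r}{r}\).
For \(0<t<1\), we therefore have
\[
  \ell_0(t)=\prod_{i\geq1}\Bigl(1-\frac t{i^2}\Bigr)>0,
  \qquad
  \ell_1(t)=t\prod_{i\geq2}\frac{i^2-t}{i^2-1}\geq t,
\]
and, for \(j\geq2\),
\[
  |\ell_j(t)|
  =\frac{t(1-t)}{D_j}\prod_{\substack{i\geq2\\ i\neq j}}(i^2-t)
  \leq\frac{t(1-t)}{D_j}\cdot\frac{r!^2}{j^2}
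  \leq\frac{2t(1-t)}{j^2}.
\]
Integration gives \(c_0>0\), \(c_1\geq1/2\), and \(|c_j|\leq1/(3j^2)\) for
\(j\geq2\).  Finally, \(\sum_{j\geq2}j^{-2}=\pi^2/6-1<3/4\).
\end{proof}

\begin{remark}[Why squares]
With the consecutive nodes \(0,1,\ldots,r\), the same computation produces
the factor \(\binom rj\), which can be exponentially large.  With squares it
produces \(2\binom{2r}{r+j}/\binom{2r}{r}\), which is at most two.
\end{remark}

\subsection{Positive weights on the whole grid}\label{sec:positive}

We now apply~\eqref{eq:unit} to every unit interval of a longer interval,
always sending the nodes in the direction of the midpoint.

\begin{proposition}[Positive rule]\label{prop:rule}
Let \(r\geq1\) and \(H\geq r^2\) be integers.  There is a rule
\(W_0,\ldots,W_{2H}\) of degree \(r\) such that every \(M_rW_i\) is a
positive integer.
\end{proposition}

\begin{proof}
Let \(\deg p\leq r\).  By~\eqref{eq:unit},
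\begin{align*}
  \int_0^{2H}p(x)\,dx
  &=\sum_{a=0}^{H-1}\int_0^1\bigl(p(a+t)+p(2H-a-t)\bigr)\,dt\\
  &=\sum_{j=0}^rc_j\sum_{a=0}^{H-1}\bigl(p(a+j^2)+p(2H-a-j^2)\bigr).
\end{align*}
Since \(0\leq a+j^2<2H\), all the nodes lie in \(\{0,\ldots,2H\}\).  Let
\(W_i\) be the total coefficient of the node \(i\).  These weights form a
rule of degree \(r\).  For fixed \(j\), each node arises at most once as
\(a+j^2\) and at most once as \(2H-a-j^2\), so
\[
  W_i=\sum_{j=0}^rm_{ij}c_j
  \qquad\text{with }m_{ij}\in\{0,1,2\}.
\]
In particular, \(M_rW_i\) is an integer.

The nodes \(0\) and \(2H\) arise only from \(a=j=0\), so
\(W_0=W_{2H}=c_0>0\).  Every other node arises with \(j=1\), because \(a+1\)
runs through \(1,\ldots,H\) and \(2H-a-1\) runs through \(H,\ldots,2H-1\).
For such a node, \eqref{eq:dominance} gives
\[
  W_i\geq c_1-2\sum_{j=2}^r|c_j|>0.\qedhere
\]
\end{proof}

\subsection{The induction}

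We choose each grid length so that it supplies the factors needed to clear
the denominators of the next rule.

\begin{theorem}[Square-node construction]\label{thm:main}
Let \(n\geq1\), and let \(F\) be any positive multiple of
\[
  \boxed{(2n)!\,\lcm(1,\ldots,n).}
\]
Then some permutation-fair set of \(n\) dice has exactly \(F\) faces on every
die, and its string is \((\leq n,n)\)-fair.  The boxed number is at most
\((2n)!\,n!=2^{O(n\log n)}\).
\end{theorem}

\begin{proof}
Write \(F=(2n)!\,L\), so that \(\lcm(1,\ldots,n)\) divides \(L\).  For
\(r=1,\ldots,n\), we build an \(r\)-fair string \(s_r\) in which each letter
occurs \((2r)!\,L\) times.  Take \(s_1=1^{2L}\).

Given \(s_r\) with \(r<n\), apply Proposition~\ref{prop:rule} with
\(H=(r+1)(2r+1)\geq r^2\).  Since \(r+1\leq n\), the multiplicity
\((2r)!\,L\) is divisible by \(M_r\).  Lemma~\ref{lem:insertion} thus applies
with \(N=2H=(2r+1)(2r+2)\).  It gives an \((r+1)\)-fair string \(s_{r+1}\) in
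which each letter occurs \(N\,(2r)!\,L=(2r+2)!\,L\) times.

The string \(s_n\) describes the required dice, and it is
\((\leq n,n)\)-fair by Lemma~\ref{lem:subsets}.
\end{proof}

\begin{corollary}[{\cite[Theorem~3.6]{ghr}}]\label{cor:ghr}
Let \(n\geq1\), \(N=n(n+2)\), and
\[
  F_n=\lcm(1,\ldots,n+1)\;N^{n-1}\prod_{k=N-n+1}^{N+n+1}k.
\]
Then \(F_n=2^{O(n\log n)}\), and there is a permutation-fair set of \(n\)
dice with \(F_n\) faces each whose string is \((\leq n,n)\)-fair.
\end{corollary}

\begin{proof}
A product of \(2n+1\) consecutive integers is divisible by \((2n+1)!\).
Hence \(F_n\) is a multiple of \((2n)!\,\lcm(1,\ldots,n)\), and
Theorem~\ref{thm:main} applies.  Also
\(F_n\leq(n+1)!\,(2N)^{3n}=2^{O(n\log n)}\).
\end{proof}

\end{document}
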